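\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}

\title[Analytic strong multiplicity one]{Analytic strong multiplicity one, almost linear in the larger conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field, and let $\pi,\pi'$ be unitary cuspidal automorphic representations of $\GL_m(\A_K)$ with analytic conductors $C(\pi)\le C(\pi')$. We prove that $\pi=\pi'$ as soon as $\pi_v\cong\pi'_v$ at the finite places with
$N(v)<c\max\{C(\pi')^{1+\ve},C(\pi)^{m-1}\}$, where $c=c(\ve,m,K)$. The bound of Liu and Wang was $c\,C(\pi')^{2m+\ve}$. Thus the exponent of the larger conductor does not depend on the degree. This exponent remains $1+\ve$ when arbitrary exceptional places are allowed, at a cost polynomial in $C(\pi)$ and in the number of exceptions.
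\end{abstract}

\maketitle

\section{Introduction}

Let $\pi=\otimes\pi_v$ and $\pi'=\otimes\pi'_v$ be unitary cuspidal automorphic representations of $\GL_m(\A_K)$, where $K$ is a number field. By strong multiplicity one, $\pi$ and $\pi'$ are equal if their local components agree at almost all places. The analytic problem is to say how far one has to look, in terms of the analytic conductors $C(\pi)$ and $C(\pi')$ defined in \eqref{cond}.

Suppose that both conductors are less than $Q$. Moreno \cite{Mo} obtained a range that is polynomial in $Q$ for $m=2$, and Brumley \cite{Br} showed for every $m$ that it is enough to compare the places with
\begin{equation}\label{range}
N(v)<cQ^{d}
\end{equation}
for some $d=d(m)$. Y.~Wang \cite{YW} obtained $d=4m+\ve$, and Liu and Wang \cite{LW} obtained
\begin{equation}\label{LW}
d=2m+\ve,
\end{equation}
which is recorded in \cite[\S7.1]{Ji} as the best known value.

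In many applications $\pi$ is fixed and only $\pi'$ varies, as in the problem of the least quadratic non-residue. The argument of \cite{LW} then gives $d=m+\ve$, and the convexity bound for $L(s,\pi\times\tilde\pi')$ gives
\begin{equation}\label{convex}
d=\frac m2+\ve,
\end{equation}
with $c$ depending on $\pi$. For $m\le2$, subconvexity improves on \eqref{convex}; see \cite{MV} and \cite{HY}. Humphries and Thorner \cite{HT} obtain a much shorter range after discarding $O(Q^\ve)$ of the representations $\pi'$. The known exponents that hold for every $\pi'$ all grow with $m$.

We show here that, for fixed $\pi$, one may take
\begin{equation}\label{new}
d=1+\ve
\end{equation}
in every degree. The result is uniform in $\pi$, and for $m\ge3$ it also replaces \eqref{LW} by $d=m-1$, with no $\ve$. As in \cite{LW}, write $\mathcal A_M(Q)$ for the set of unitary cuspidal representations of the groups $\GL_m(\A_K)$, $1\le m\le M$, with analytic conductor less than $Q$. Call a finite place $v$ \emph{exceptional} if $\pi_v\not\cong\pi'_v$, and let $E(x)$ be the number of exceptional places with $N(v)<x$.

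\medskip
\noindent{\bf Theorem 1.} {\it Let $\ve>0$. There is a constant $c=c(\ve,M,K)$ with the following property. If $\pi,\pi'\in\mathcal A_M(Q)$ satisfy $\pi_v\cong\pi'_v$ at every finite place with
$$
N(v)<c\,\max\{Q^{1+\ve},\,C(\pi)^{M-1}\},
$$
then $\pi=\pi'$. More generally, with $Y=cQ^{1+\ve}$, it is enough to assume that}
\begin{equation}\label{hyp}
E(Y)=0,\qquad E(x)\le (x/Y)^{1/M}\quad\text{\it for } Y<x\le c\,C(\pi)^{M-1}.
\end{equation}

\medskip
One may of course take for $\pi$ the representation with the smaller conductor. Like the theorem of \cite{LW}, Theorem 1 assumes agreement at the ramified places. S.~Wang \cite{SW} allows a finite set of exceptions, at the cost of a power of the product of their norms. Our second result keeps the exponent \eqref{new} for arbitrary exceptions, and only their number matters.

\medskip
\noindent{\bf Theorem 2.} {\it Let $\ve>0$. There are constants $c$ and $A$, depending only on $\ve,M,K$, with the following property. If $B\ge1$, and $\pi,\pi'\in\mathcal A_M(Q)$ satisfy $\pi_v\cong\pi'_v$ at all but at most $B$ of the finite places with
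$$
N(v)<c\,Q^{1+\ve}\big(B\,C(\pi)\big)^{A},
$$
then $\pi=\pi'$.}

\medskip
In particular, for fixed $\pi$ and large $Q$, every $\pi'\ne\pi$ in $\mathcal A_M(Q)$ differs from $\pi$ at no fewer than $Q^{\delta}$ unramified places of norm less than $Q^{1+\ve}$, where $\delta=\delta(\ve,M,K)>0$.

These results fall short of the range $Q^\ve$ that the Riemann hypothesis predicts. When the two conductors have the same size, our exponent still grows with $m$. The exponent \eqref{new} is the natural limit of the method. Indeed, the Euler product $L(s,\pi_f)(1+N(v)^{1/2-s})$ has a functional equation with analytic conductor $C(\pi)N(v)$, and it differs from $L(s,\pi_f)$ only at $v$.

The main idea is to compare the \emph{standard} $L$-functions first. Their conductors are less than $Q$, and agreement up to $Q^{1+\ve}$ forces them to have almost the same functional equation. Rankin--Selberg $L$-functions enter only afterwards. Comparing two functional equations is a familiar device in the qualitative theory of the Selberg class \cite{MM}. As in \cite{LW}, we use Landau's idea of moving a contour far to the left. The sign argument at the end of \S3 is modelled on Zimmert's bound for the least ideal in a class \cite{Zi}. In \S4 we restrict Weil's explicit formula to a finite-dimensional space of test functions, as is done for another purpose in \cite{AF}.

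\section{Preliminaries on automorphic $L$-functions}

Put $l=[K:\mathbb Q]$, $s=\s+it$ and $\kappa=1/(M^2+1)$. Implied constants may depend on $\ve,M,K$. Facts quoted without a reference can be found in \cite[\S1]{Br}, \cite[Chapter 5]{IK} or \cite[\S2]{Ji}.

Let $\pi,\pi'$ be unitary cuspidal representations of degrees $m,m'\le M$, and let $\Pi$ stand for either $\pi$ or $\pi\times\tilde\pi'$. Put $n=ml$ or $n=mm'l$ accordingly. We write
$$
L(s,\Pi_f)=\prod_{v<\infty}\prod_j\Big(1-\frac{\alpha_{\Pi,v}(j)}{N(v)^{s}}\Big)^{-1}=\sum_{\fn}\frac{\lambda_\Pi(\fn)}{N(\fn)^{s}},\qquad
L(s,\Pi_\infty)=\prod_{j=1}^{n}\Gamma_\R(s+b_\Pi(j)),
$$
where $\fn$ runs over the non-zero integral ideals and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. The parameters of $\tilde\Pi$ are the complex conjugates of those of $\Pi$. If $q_\Pi$ is the arithmetic conductor, the analytic conductor is
\begin{equation}\label{cond}
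C(\Pi)=q_\Pi\prod_{j=1}^n(1+|b_\Pi(j)|),\qquad\text{and}\qquad C(\pi\times\tilde\pi')\ll C(\pi)^{m'}C(\pi')^m .
\end{equation}
By \cite{LRS} and \cite{MS}, at all places,
\begin{equation}\label{LRS}
|\alpha_{\Pi,v}(j)|\le N(v)^{\theta},\qquad \Re b_\Pi(j)\ge-\theta,
\end{equation}
with $\theta=\frac12-\kappa$ for $\Pi=\pi$ and $\theta=1-2\kappa$ for $\Pi=\pi\times\tilde\pi'$. Hence $|L(s,\Pi_f)|\asymp1$ for $\s\ge2$.

The function $L(s,\pi_f)$ is entire unless $m=1$ and $\pi=|\cdot|^{i\tau}$. The function $L(s,\pi_f\times\tilde\pi'_f)$ is entire unless $\pi'=\pi\otimes|\det|^{i\tau}$. The only pole of $L(s,\pi_f\times\tilde\pi_f)$ is a simple one at $s=1$, with residue $R_\pi>0$. The logarithm of each of its local factors has non-negative coefficients \cite[Lemma a]{HR}.

We use the standard additive character and write the functional equation as
\begin{equation}\label{FE}
L(s,\Pi_f)=\epsilon(s,\Pi_f)\,G(s,\Pi)\,L(1-s,\tilde\Pi_f).
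\end{equation}
Here $G(s,\Pi)$ is the product of the local gamma factors at the infinite places. It equals $L(1-s,\tilde\Pi_\infty)/L(s,\Pi_\infty)$ times a constant of modulus $1$. The factor $\epsilon(s,\Pi_f)$ equals $q_\Pi^{1/2-s}$ times a constant of modulus $1$. It depends only on the local components at the ramified places and at the places dividing the different of $K$. By Stirling's formula, locally uniformly in $\s\le-1$,
\begin{equation}\label{growth}
L(s,\Pi_f)\ll_\s\big(C(\Pi)(1+|t|)^n\big)^{\frac12-\s}.
\end{equation}
For Hecke characters this holds for all $\s<0$. By Phragm\'en--Lindel\"of, $L(s,\Pi_f)$ and its derivative are bounded by a power of $C(\Pi)(2+|t|)$ in any fixed vertical strip, away from the pole.

Brumley \cite[Theorems 3 and 5]{Br} proved that
\begin{equation}\label{lower}
R_\pi\gg C(\pi)^{-O(1)},\qquad |L(1,\pi_f\times\tilde\pi'_f)|\gg (C(\pi)C(\pi'))^{-O(1)},
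\end{equation}
the latter when $\pi'$ is not of the form $\pi\otimes|\det|^{i\tau}$. He normalizes the central characters by a twist, which changes the conductors only polynomially.

Define $\Lambda_\Pi(k)$ by $-(L'/L)(s,\Pi_f)=\sum_{k\ge1}\Lambda_\Pi(k)k^{-s}$. We have $|\Lambda_\pi(k)|^2\ll\Lambda_{\pi\times\tilde\pi}(k)\log k$; see Brumley's appendix to \cite{ST}, or \cite[\S3]{Ji}. The Hadamard product gives $-(L'/L)(1+h,\pi_f\times\tilde\pi_f)\ll h^{-1}+\log C(\pi)$ for $0<h\le1$. Taking $h=1/\log T$, we get
\begin{equation}\label{meansq}
\sum_{k\le T}\frac{|\Lambda_\pi(k)|^2}{k}\ll\log T\,\log(C(\pi)T)\qquad(T\ge3).
\end{equation}
Put
\begin{equation}\label{mu}
\mu_\pi(t)=\log q_\pi+2\Re\frac{L'}{L}(\tfrac12+it,\pi_\infty)=\log C(\pi)+O(\log(2+|t|)).
\end{equation}
Let $n_\pi(\rho)$ be the order of $L(s,\pi_\infty)L(s,\pi_f)$ at $s=\rho$. The argument principle gives
\begin{equation}\label{zeros}
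\sum_{|\Im\rho|\le T}|n_\pi(\rho)|=\frac1{2\pi}\int_{-T}^T\mu_\pi(t)\,dt+O(\log(C(\pi)T)).
\end{equation}
For $g\in C_c^\infty(\R)$ put $\hat g(w)=\int g(u)e^{wu}du$. If $g$ is supported in $(-\log X,\log X)$, Weil's explicit formula reads
\begin{equation}\label{weil}
\sum_\rho n_\pi(\rho)\hat g(\rho-\tfrac12)=\frac1{2\pi}\int_{\R}\hat g(it)\Big(\mu_\pi(t)-2\Re\sum_{k<X}\frac{\Lambda_\pi(k)}{k^{1/2+it}}\Big)dt .
\end{equation}

We next describe $G(s,\Pi)$; see \cite{Kn} and \cite{Sh}. At an infinite place $v$, the Langlands parameter of $\pi_v$ gives $m$ quasi-characters $\xi_{v,1},\dots,\xi_{v,m}$ of $K_v^\times$ as follows. A one-dimensional constituent gives itself. At a real place, a constituent $\mathrm{Ind}(z/|z|)^k\otimes|\cdot|^{r}$ gives $\sgn^{k+1}|\cdot|^{r+k/2}$ and $|\cdot|^{r-k/2}$. The product of the $\xi_{v,j}$ is the central character of $\pi_v$. By the multiplicativity of gamma factors,
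\begin{equation}\label{mult}
G(s,\pi\otimes\chi)=\prod_{v|\infty}\prod_j\gamma(s,\xi_{v,j}\chi_v),\qquad
G(s,\pi\times\tilde\pi')=\prod_{v|\infty}\prod_{j,j'}\gamma(s,\xi_{v,j}/\xi'_{v,j'})
\end{equation}
for any Hecke character $\chi$. For $\xi=\sgn^k|\cdot|^a$ on $\R^\times$, put $\zeta(\xi)=(-1)^ke^{i\pi a}$. This is multiplicative in $\xi$, and
\begin{equation}\label{real}
\gamma(s,\xi)=i(2\pi)^{s+a-1}e^{-i\pi(s+a)/2}\,\Gamma(1-s-a)\,\big(1-\zeta(\xi)e^{i\pi s}\big).
\end{equation}
For $\xi(z)=z^a\bar z^{\,b}$ on $\mathbb C^\times$, with $a-b\in\mathbb Z$,
\begin{equation}\label{complex}
\gamma(s,\xi)=e^{i\pi(a-b)/2}(2\pi)^{2s+a+b-1}\,\frac{\Gamma(1-s-b)}{\Gamma(s+a)}.
\end{equation}
We call $a$, respectively $a$ and $b$, the \emph{exponents} of $\xi$. In this way $\pi$ has $m$ exponents $a_{\iota,j}$ for each embedding $\iota:K\to\mathbb C$. We identify real places with real embeddings. By \eqref{LRS},
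\begin{equation}\label{condexp}
C(\pi)\asymp q_\pi\prod_{\iota,j}(1+|a_{\iota,j}|),\qquad
C(\pi\times\tilde\pi)\asymp q_{\pi\times\tilde\pi}\prod_{\iota,j,j'}(1+|a_{\iota,j}-a_{\iota,j'}|).
\end{equation}

Finally we need the following sharpening of \eqref{cond}; compare the appendix of Bushnell and Henniart to \cite{BTZ}:
\begin{equation}\label{adcond}
C(\pi\times\tilde\pi)\ll C(\pi)^{2m-2}.
\end{equation}
At infinity this follows from \eqref{condexp}, since the terms with $j=j'$ equal $1$. At a finite place, let $V$ be the Weil--Deligne representation attached to $\pi_v$ by the local Langlands correspondence, which preserves conductors of pairs. Its conductor exponent is
$$
\codim(\ker \mathsf N)^{I}+\int_0^\infty\codim V^{I^u}\,du ,
$$
where $\mathsf N$ is the monodromy operator, $I$ is inertia, and the $I^u$ are the upper ramification groups. Suppose that one of these subspaces has codimension $k$. The corresponding subspace of $V^*$ has the same codimension, and that of $V\otimes V^*$ contains their tensor product and the identity. Its codimension is therefore $0$ if $k=0$, and at most $m^2-(m-k)^2-1\le(2m-2)k$ if $k\ge1$. This proves \eqref{adcond}.

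\section{Proof of Theorem 1}

Suppose that the theorem is false. Then there is a sequence of data $(\pi,\pi',Q,c)$ satisfying \eqref{hyp}, with $\pi\ne\pi'$ and $c\to\infty$. Put
$$
Y=cQ^{1+\ve},\qquad X=\max\{Y,\,c\,C(\pi)^{M-1}\},
$$
so that $Y\to\infty$ and $Y\le X\le Y^M$. A quantity is called \emph{negligible} if it is $O_A(X^{-A})$ along the sequence for every $A>0$. We write $x\approx y$ if $x-y$ is negligible. We pass to subsequences freely, and so may assume that $\pi$ and $\pi'$ have the same fixed degree $m$. No ramified place is exceptional, since its norm is less than $Q$. We may assume the same of the places dividing the different.

We first show that the central characters are equal. Their quotient $\omega$ is unramified at all finite places and trivial on the ideals of norm less than $Y$. Also $C(\omega)\ll Q^2$ by \eqref{condexp}. Suppose that $\omega$ is not of the form $|\cdot|^{i\tau}$. Fix a non-zero $w\ge0$ in $C_c^\infty(0,1)$. Mellin inversion and \eqref{growth} on the line $\s=-\ve/2$ give
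$$
Y\ll\sum_{\fn}\omega(\fn)w\Big(\frac{N(\fn)}{Y}\Big)\ll Y^{-\ve/2}Q^{1+\ve},
$$
which is false. So $\omega=|\cdot|^{i\tau}$, and the places above $2$ and $3$ show that $\tau=0$. It follows that $m\ge2$, and that $\pi'$ is not of the form $\pi\otimes|\det|^{i\tau}$.

Our next aim is to prove that
\begin{equation}\label{close}
\lambda_\pi(\fn)\approx\lambda_{\pi'}(\fn)\qquad\text{uniformly for }N(\fn)<X/2.
\end{equation}
There is nothing to prove if $E(X)=0$. In general we isolate one coefficient by a congruence. As in \cite{BB}, we allow characters of infinite order so that the units cause no difficulty.

Fix $\phi\in C_c^\infty(K_\infty^\times)$ with $\phi(1)=1$, supported on elements of norm at most $2$ in absolute value. Let $\fa$ be an integral ideal, and let $\fr\nmid\fa$ be a prime ideal at which $\pi$ and $\pi'$ are unramified. Put
$$
S(\pi)=\sum_{\alpha\in\fa^{-1},\ \alpha\equiv1\ (\mathrm{mod}\ \fr)}\lambda_\pi(\alpha\fa)\phi(\alpha).
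$$
Let $\mathcal U$ be the group of finite unit id\`eles congruent to $1$ modulo $\fr$. Fourier inversion on $\A_K^\times/K^\times\mathcal U$ gives
$$
S(\pi)=\frac1{\mathcal V}\sum_\chi\frac{\bar\chi(\fa)}{2\pi i}\int_{(2)}\Big(\int_{K_\infty^\times}\phi(y)\chi(y)|y|^s\,d^\times y\Big)N(\fa)^sL^{(\fr)}(s,\pi_f\otimes\chi)\,ds.
$$
Here $\chi$ runs over the characters of the compact group $\A_K^\times/K^\times\mathcal U\R_{>0}$, whose volume $\mathcal V$ is $\gg1$ when $\mathcal U$ has volume $1$. The superscript means that the Euler factor at $\fr$ is removed.

There are $O(N(\fr)T^l)$ characters with all exponents at most $T\ge1$ in modulus. The inner integral decays faster than any power of $t$ and of these exponents. All the $L$-functions are entire, and we move the contour to $\s=-H$. By \eqref{LRS}, removing the factor at $\fr$ costs $O(N(\fr)^{m(1/2+H)})$ if $\chi$ is unramified at $\fr$. If $\chi$ is ramified there, that factor is $1$ and the conductor grows by $N(\fr)^m$. Hence \eqref{growth} gives, for every $H\ge1$,
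\begin{equation}\label{prog}
S(\pi),\ S(\pi')\ll_H N(\fr)\,N(\fa)^{-H}\big(QN(\fr)^m\big)^{\frac12+H}.
\end{equation}

Fix $\eta>0$ with $(2M+2)\eta\le\ve/(1+\ve)$. Suppose that $\lambda_\pi(\fn)\approx\lambda_{\pi'}(\fn)$ uniformly for $N(\fn)<y$, where $Y\le y\le X$. This holds for $y=Y$. Put $y'=\min(yY^\eta,X)$. Let $\mathcal N$ be the set of ideals of norm less than $y'$ that are divisible by some $\fp^k$ with $\fp$ exceptional and $N(\fp^k)\ge y$. By multiplicativity, $\lambda_\pi(\fn)\approx\lambda_{\pi'}(\fn)$ for all $\fn\notin\mathcal N$ of norm less than $y'$. By \eqref{hyp},
$$
|\mathcal N|\ll Y^\eta(y'/Y)^{1/M}.
$$

Now let $y\le N(\fa)<y'/2$. There are $O(|\mathcal N|)$ elements $\alpha\ne1$ in the support of $\phi$ with $\alpha\fa\in\mathcal N$. For each of them $(\alpha-1)\fa$ is an integral ideal of norm $O(X)$. We can therefore choose $\fr$ as above, dividing none of these ideals, with $N(\fr)\ll(1+|\mathcal N|)\log^2X$. For this choice
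$$
S(\pi)-S(\pi')\approx\lambda_\pi(\fa)-\lambda_{\pi'}(\fa),\qquad
QN(\fr)^m\ll yQY^{(2M+1)\eta-1}\le N(\fa)Y^{-\eta}.
$$
Since $H$ is arbitrary in \eqref{prog}, we obtain $\lambda_\pi(\fa)\approx\lambda_{\pi'}(\fa)$. So $y$ may be replaced by $y'/2$, and a bounded number of steps proves \eqref{close}.

Write $\pi_1=\pi$ and $\pi_2=\pi'$, and put
$$
L_{jk}(s)=L(s,\pi_{j,f}\times\tilde\pi_{k,f}),\qquad G_{jk}(s)=G(s,\pi_j\times\tilde\pi_k).
$$
The four factors $\epsilon(s,\pi_{j,f}\times\tilde\pi_{k,f})$ are equal. We have made no hypothesis at infinity, but the Lemma in \S5 deduces from \eqref{close} that
\begin{equation}\label{Gclose}
\int_\R|G_{jk}(\tfrac12+it)-G_{11}(\tfrac12+it)|\,e^{-|t|}\,dt\approx0\qquad(j,k=1,2).
\end{equation}
Thus the four functions $L_{jk}$ have almost the same functional equation.

Consider
$$
Z(s)=L_{11}(s)+L_{22}(s)-L_{12}(s)-L_{21}(s)=\sum_\fn\frac{r(\fn)}{N(\fn)^s}.
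$$
Its only pole is at $s=1$, with residue $R_\pi+R_{\pi'}$. By Cauchy's identity for the Schur polynomials $s_\lambda$,
$$
Z(s)=\prod_{v\ \mathrm{ramified}}L(s,\pi_v\times\tilde\pi_v)\cdot\sum_{(\lambda_v)}\frac{\big|\prod_vs_{\lambda_v}(\alpha_{\pi,v})-\prod_vs_{\lambda_v}(\alpha_{\pi',v})\big|^2}{\prod_vN(v)^{|\lambda_v|s}}.
$$
Here $(\lambda_v)$ runs over the families of partitions, almost all empty, indexed by the unramified finite places. By the Jacobi--Trudi formula, $s_\lambda(\alpha_{\pi,\fp})$ is a universal polynomial in the $\lambda_\pi(\fp^k)$ with $k\le|\lambda|$. If $\fp$ is exceptional and $N(\fp)^{|\lambda|}<X$, then $|\lambda|\le M$. Hence, by \eqref{close},
\begin{equation}\label{r}
r(\fn)\ge0\quad\text{for all }\fn,\qquad r(\fn)\approx0\quad\text{for }N(\fn)<X/2.
\end{equation}

Put $\mathcal C=C(\pi\times\tilde\pi)$. By \eqref{adcond} we have $X/\mathcal C^{1/2}\to\infty$. With $b$ running over the parameters $b_{\pi\times\tilde\pi}(j)$, define
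$$
\Phi(s)=\Phi_0\,q_{\pi\times\tilde\pi}^{s/2}\,L(s,\pi_\infty\times\tilde\pi_\infty)\prod_{\Re b\le-1/4}(s+b)(s-1-b),
$$
where the constant $\Phi_0$ makes $\Phi(1)=1$. The last product is invariant under $s\mapsto1-s$, and it removes all poles in $\s\ge1/4$. The multiset of the $b$ is stable under conjugation, so $\Phi(\s)>0$ for $\s\ge1$. We have $(\Gamma'/\Gamma)(z)=\log(1+|z|)+O(1)$ for $\Re z\ge1/8$, and therefore
\begin{equation}\label{Phi}
\Phi(s)\ll\mathcal C^{(\s-1)/2}e^{O(|t|)}\quad(\tfrac12\le\s\le4),\qquad \Phi(3)\asymp\mathcal C.
\end{equation}
The functional equation of $L_{11}$ is $\Phi(s)L_{11}(s)=W\Phi(1-s)L_{11}(1-s)$, and applying it twice shows that $W=\pm1$. Put
$$
f(s)=(2s-1)^{(1+W)/2}\,\frac{(s-2)(s+1)}{(s-3)(s+2)}\,e^{(s-1/2)^2},\qquad
V(x)=\frac1{2\pi i}\int_{(2)}\Phi(s)f(s)x^{-s}ds.
$$
Then $f(1-s)=-Wf(s)$ and $f(1)>0$. The only pole of $f$ in $\s\ge1/2$ is at $s=3$, and its residue $f_3$ is positive. By \eqref{Phi} we have $V(x)\ll\mathcal C^{1/2}x^{-2}$. Moving the contour to $\s=4$ gives
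$$
V(x)=-f_3\Phi(3)x^{-3}+O(\mathcal C^{3/2}x^{-4}).
$$
So $V(x)<0$ for all $x\ge X/2$, once $c$ is large. By \eqref{r}, the left side of the identity
\begin{equation}\label{identity}
\sum_\fn r(\fn)V(N(\fn))=f(1)(R_\pi+R_{\pi'})+J,\qquad J=\frac1{2\pi i}\int_{(1/2)}\Phi(s)f(s)Z(s)\,ds,
\end{equation}
is bounded above by a negligible quantity.

It remains to estimate $J$. Replacing $s$ by $1-s$ and adding, we find
$$
2J=\frac1{2\pi i}\int_{(1/2)}f(s)\big(\Phi(s)Z(s)-W\Phi(1-s)Z(1-s)\big)\,ds.
$$
By \eqref{FE}, the expression in brackets equals
$$
\Phi(s)\,\epsilon(s,\pi_f\times\tilde\pi_f)\sum_{j,k}(-1)^{j+k}\big(G_{jk}(s)-G_{11}(s)\big)L_{kj}(1-s).
$$
On the critical line $f(s)\Phi(s)L_{kj}(1-s)\ll X^{O(1)}e^{-|t|}$, so $J\approx0$ by \eqref{Gclose}. Now \eqref{identity} shows that $R_\pi$ is negligible. This contradicts \eqref{lower}, and Theorem 1 follows.

\section{Proof of Theorem 2}

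We choose three positive constants $\eta,\beta,\delta$ in this order, each sufficiently small in terms of $\ve,M,K$ and the preceding ones. Implied constants do not depend on them. Take $A=1/\delta$, take $c$ large, and put $X=cQ^{1+\ve}(BC(\pi))^A$. Then $X$ is large, and
\begin{equation}\label{sizes}
Q\le X^{1/(1+\ve)},\qquad C(\pi)\le X^\delta,\qquad E(X)\le X^\delta.
\end{equation}
Suppose that $\pi\ne\pi'$. There are non-exceptional places above two different rational primes. Hence the degrees are equal and, on comparing central characters at these places, $\pi'$ is not of the form $\pi\otimes|\det|^{i\tau}$.

\medskip
\noindent\emph{Case 1: $C(\pi')\le X^\eta$.} Here we use a quantitative form of Rajan's argument \cite{Ra}. With $L_{jk}$ as in \S3, put
$$
\mathcal L(s)=(s-1)^2L_{11}L_{22}L_{12}L_{21}(s),\qquad
\mathcal D(s)=-\frac{d}{ds}\log\frac{L_{11}L_{22}}{L_{12}L_{21}}(s)=\sum_\fn\frac{e(\fn)}{N(\fn)^s}.
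$$
The coefficients $e(\fn)$ are supported on powers of exceptional primes, and $e(\fn)\ll N(\fn)^{1-\kappa}$ by \eqref{LRS}. The function $\mathcal L$ is entire, and by \eqref{lower}
$$
\mathcal L(1)=R_\pi R_{\pi'}|L_{12}(1)|^2\gg X^{-O(\eta)}.
$$
The product $\mathcal L\mathcal D$ is $(s-1)^2$ times a polynomial in the $L_{jk}$ and their derivatives. Its only pole is at $s=1$, with residue $2\mathcal L(1)$. For $1/2\le\s\le5$ we have
$$
\Theta(x):=\frac1{2\pi i}\int_{(\s)}\mathcal L(s)e^{(s-1)^2}x^s\,ds\ll X^{O(\eta)}x^\s ,
$$
the integral being independent of $\s$. Let $y=X^{1/2}$. Moving the contour from $\s=5$ to $\s=1/2$ gives
$$
\sum_\fn e(\fn)\,\Theta\Big(\frac y{N(\fn)}\Big)=2\mathcal L(1)y+O(X^{O(\eta)}y^{1/2}).
$$
There are $O(X^\delta\log X)$ non-zero terms with $N(\fn)<X$. Taking $\s=1-\kappa$ shows that each is $O(X^{O(\eta)}y^{1-\kappa})$. Taking $\s=5$ shows that the remaining terms contribute $O(X^{O(\eta)})$. Thus $\mathcal L(1)\ll X^{-\kappa/2+O(\eta)}$, a contradiction if $\eta$ is small.

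\medskip
\noindent\emph{Case 2: $C(\pi')>X^\eta$.} Put $T=X^\beta$ and $U=\log X-2$, and write
$$
\mu(t)=\mu_{\pi'}(t)-\mu_\pi(t),\qquad P(t)=2\Re\sum_{k<X}\frac{\Lambda_{\pi'}(k)-\Lambda_\pi(k)}{k^{1/2+it}}.
$$
By \eqref{mu} and \eqref{sizes},
\begin{equation}\label{mularge}
\mu(t)\ge\eta U/2\qquad(|t|\le2T).
\end{equation}
We estimate the terms of $P$ with $k\le T$ by the mean value theorem for Dirichlet polynomials and \eqref{meansq}. By \eqref{LRS}, each exceptional place contributes $O(T^{-\kappa}U)$ to the terms with $k>T$. Hence
\begin{equation}\label{Psmall}
\frac1T\int_{-2T}^{2T}|P(t)|\,dt\ll(\beta^{1/2}+X^{\delta-\beta\kappa})U\ll\beta^{1/2}U.
\end{equation}

We shall contradict this with test functions that vanish at the zeros of both $L$-functions. Let $\varphi$ be smooth, equal to $1$ on $[0,U]$, and supported in $[-\frac12,U+\frac12]$, with each derivative bounded independently of $U$. Let $t_j=2\pi j/U$ run over the values with $j\in\mathbb Z$ and $|t_j|\le T$. Consider the functions
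$$
h(u)=\varphi(u)\sum_jx_je^{it_ju},\qquad x_j\in\mathbb C.
$$
They form a space of dimension at least $TU/\pi-1$. Impose the condition $\hat h(\rho-\frac12)=0$ whenever $|\Im\rho|\le(1+\beta)T$ and one of $n_\pi(\rho)$, $n_{\pi'}(\rho)$ is non-zero. By \eqref{zeros} and \eqref{sizes}, the number of conditions is at most
$$
\frac{TU}{\pi}\Big(\frac1{1+\ve}+O(\beta)\Big).
$$
The solutions therefore form a space of dimension $D\gg TU$. Choose a basis $h_1,\dots,h_D$ whose coefficient vectors $(x_j)$ are orthonormal, and put $F(t)=\sum_{k\le D}|\hat h_k(it)|^2$. Since $\hat\varphi(it)\ll\min(U,|t|^{-1})$, Bessel's inequality and Plancherel's formula give
\begin{equation}\label{F}
F(t)\le\sum_j|\hat\varphi(it+it_j)|^2\ll U^2,\qquad \int_\R F(t)\,dt\ge2\pi UD\gg TU^2.
\end{equation}
Also, for $|\Re w|\le1/2$ and $|\Im w|>(1+\beta)T$, partial integration gives
\begin{equation}\label{tail}
\hat h_k(w)\ll_H X^2(|\Im w|-T)^{-H}\qquad\text{for every }H\ge1.
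\end{equation}

Let $g(u)=\sum_k\int h_k(u+x)\overline{h_k(x)}\,dx$. It is supported in $(-\log X,\log X)$, and $\hat g(w)=\sum_k\hat h_k(w)\overline{\hat h_k(-\bar w)}$, so that $\hat g(it)=F(t)$. Apply \eqref{weil} to $\pi'$ and to $\pi$, and subtract. The terms with $|\Im\rho|\le(1+\beta)T$ vanish. Since $T$ is a fixed power of $X$, \eqref{tail} shows that the other terms contribute $O(1)$. The same holds for the range $|t|>2T$ of the integrals in \eqref{weil} and \eqref{F}. Therefore
$$
\int_{-2T}^{2T}F(t)\mu(t)\,dt=\int_{-2T}^{2T}F(t)P(t)\,dt+O(1).
$$
By \eqref{mularge} and \eqref{F}, the left side is $\gg\eta TU^3$. By \eqref{Psmall} and \eqref{F}, the right side is $\ll\beta^{1/2}TU^3$. This is impossible when $\beta$ is small in terms of $\eta$, and Theorem 2 follows.

\section{A comparison of the factors $G(s)$}

In this section we return to the setting of \S3 and deduce \eqref{Gclose} from \eqref{close}. Recall that $m\ge2$, that the central characters are equal, and that $X\ge\max\{Q^{1+\ve},C(\pi)^{m-1}\}$.

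Let $\mathcal X$ be the group of unitary Hecke characters that are unramified at all finite places and trivial on $-1$ at each real place. Denote the exponents of $\chi\in\mathcal X$ by $\nu_\iota$. The units of $K$ and the signs at the real places generate a discrete subgroup of $K_\infty^\times$. Its annihilator is cocompact in the dual of $K_\infty^\times$, and each element of the annihilator extends to an element of $\mathcal X$. So the exponents of any unitary character of $K_\infty^\times$ lie within $O(1)$ of those of some $\chi\in\mathcal X$. In particular, we can fix $\chi_0\in\mathcal X$ whose exponents satisfy $|\nu^0_\iota-\nu^0_{\iota'}|\ge10$ for $\iota\ne\iota'$.

Call $\chi\in\mathcal X$ \emph{admissible} if $C(\pi\otimes\chi)$ and $C(\pi'\otimes\chi)$ are $O(X^{1-\delta})$ for some fixed $\delta>0$. Let $w$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For bounded $s$ and large $H$, Mellin inversion and \eqref{growth} give
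$$
L(s,\pi_f\otimes\chi)=\sum_\fn\frac{\lambda_\pi(\fn)\chi(\fn)}{N(\fn)^s}\,w\Big(\frac{N(\fn)}X\Big)+O_H\big(C(\pi\otimes\chi)^{\frac12-\s+H}X^{-H}\big).
$$
For admissible $\chi$ it follows from \eqref{close} that $L(s,\pi_f\otimes\chi)\approx L(s,\pi'_f\otimes\chi)$, and likewise for the contragredients. When $\s\le-1$, the value at $1-s$ in \eqref{FE} has modulus $\asymp1$. The two $\epsilon$-factors are equal and of modulus at least $1$. Hence $G(s,\pi\otimes\chi)\approx G(s,\pi'\otimes\chi)$. Moreover, Stirling's formula gives $|G(s,\pi\otimes\chi)|\ge X^{-O(1)}$ provided that
\begin{equation}\label{away}
\mathrm{dist}(s+a_{\iota,j}+\nu_\iota,\mathbb Z)\ge X^{-O(1)}\qquad\text{for all }\iota,j.
\end{equation}
Thus, for admissible $\chi$ and bounded $s$ satisfying $\s\le-1$ and \eqref{away},
\begin{equation}\label{ratio}
\frac{G(s,\pi'\otimes\chi)}{G(s,\pi\otimes\chi)}\approx1.
\end{equation}

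We first use \eqref{ratio} to match the exponents. For each fixed integer $h\ge0$ the character $\chi_0^h$ is admissible. Let $x$ run over the $ml$ numbers $a_{\iota,j}+h\nu_\iota^0$, and let $x'$ run over their analogues for $\pi'$. By \eqref{mult}--\eqref{complex},
$$
\frac{G(s,\pi\otimes\chi_0^h)}{G(s+2,\pi\otimes\chi_0^h)}=\pm(2\pi)^{-2ml}\prod_x(s+x)(s+x+1),
$$
with a sign depending only on $m$ and $K$. Choose $2ml+1$ bounded points $s$ on the line $\s=-3$, whose ordinates are at distance at least $1$ from each other and from every $-\Im x$. Apply \eqref{ratio} at $s$ and $s+2$, and interpolate. This shows that the polynomials on the right for $\pi$ and for $\pi'$ have the same coefficients, up to negligible errors. All their roots are $O(X)$. So Newton's identities give
$$
\sum_x\big(x^k+(x+1)^k\big)\approx\sum_{x'}\big(x'^k+(x'+1)^k\big)
$$
for each fixed $k$, and by induction $\sum x^k\approx\sum x'^k$. These sums are polynomials in $h$. Comparing coefficients, we obtain
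$$
\sum_\iota(\nu^0_\iota)^r\sum_j\big(a_{\iota,j}^k-a'^{\,k}_{\iota,j}\big)\approx0\qquad\text{for all fixed }r,k\ge0.
$$
The $\nu_\iota^0$ are fixed and distinct, so each inner sum is negligible. By Newton's identities and the H\"older continuity of the roots of a monic polynomial, we can number the exponents so that
\begin{equation}\label{exps}
a'_{\iota,j}\approx a_{\iota,j}\qquad\text{for all }\iota,j.
\end{equation}
At a real place we number the $\xi'_{v,j}$ accordingly. At a complex place the two numberings may differ. This is harmless, because by \eqref{complex} the products in \eqref{mult} depend only on the multiset of exponents for each embedding. Since $q_\pi=q_{\pi'}$, we now have $C(\pi'\otimes\chi)\asymp C(\pi\otimes\chi)$ for all $\chi\in\mathcal X$.

It remains to match the signs at a real place $v$. Put $\zeta_{v,j}=\zeta(\xi_{v,j})$ and $\zeta'_{v,j}=\zeta(\xi'_{v,j})$. Then $|\zeta'_{v,j}|\asymp|\zeta_{v,j}|$ by \eqref{exps}. Under \eqref{away}, the logarithmic derivatives of the gamma functions in \eqref{real} and \eqref{complex} are bounded by a power of $X$. So \eqref{ratio} and \eqref{exps} give
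\begin{equation}\label{periodic}
\prod_{u\ \mathrm{real}}\ \prod_{k=1}^m\frac{1-\zeta'_{u,k}\,e^{i\pi(s+\nu_u)}}{1-\zeta_{u,k}\,e^{i\pi(s+\nu_u)}}\approx1 .
\end{equation}
Pass to a subsequence on which, for some fixed $A_0\ge1$, each quotient $\varrho$ of two of the $2m$ numbers $\zeta_{v,j},\zeta'_{v,j}$ satisfies either $\varrho\approx1$ or $|\varrho-1|\ge X^{-A_0}$. We take the numbering to be such that $|a_{v,1}|$ is the largest of the $|a_{v,j}|$. The relation $\varrho\approx1$ divides the $2m$ numbers into classes. For a class $\mathcal Z$, let $n(\mathcal Z)$ be the number of $\zeta'_{v,j}$ in it minus the number of $\zeta_{v,j}$ in it. We claim that $n(\mathcal Z)=0$.

Suppose first that $\mathcal Z$ contains an element $\zeta$ equal to $\zeta_{v,j}$ or $\zeta'_{v,j}$ with $j\ge2$. Choose $\chi\in\mathcal X$ with $\nu_v=-i\Im a_{v,j}+O(1)$ and with all other exponents bounded. After multiplying $\chi$ by $\chi_0^h$ for a suitable $0\le h\le ml$, we may assume that
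\begin{equation}\label{sep}
|\Im(a_{u,k}+\nu_u)-\Im(a_{v,j}+\nu_v)|\ge1\qquad\text{for all real }u\ne v\text{ and all }k,
\end{equation}
since each pair $(u,k)$ excludes at most one $h$. In \eqref{condexp}, the twist increases the factors with indices $(v,1)$ and $(v,j)$ by at most a bounded multiple. As $(1+|a_{v,j}|)^2\ll C(\pi)$, we get
$$
C(\pi\otimes\chi)\ll C(\pi)(1+|a_{v,j}|)^{m-2}\ll C(\pi)^{m/2}.
$$
The right side is at most $X^{1/(1+\ve)}$ if $m=2$, and at most $X^{3/4}$ if $m\ge3$. So $\chi$ is admissible.

There is a bounded $s_0$ with $-4\le\Re s_0\le-2$ and $\zeta e^{i\pi(s_0+\nu_v)}=1$. Fix $A>A_0$, and choose $s$ on the circle $|s-s_0|=X^{-A}$ satisfying \eqref{away}. By \eqref{sep}, the quotients in \eqref{periodic} with $u\ne v$ have modulus $\asymp1$. At $v$, each member of $\mathcal Z$ gives a factor of modulus $\asymp X^{-A}$. Any other $\zeta^*$ among the $2m$ numbers gives a factor of modulus $X^{O(A_0)}\max(1,|\zeta^*/\zeta|)$. These maxima cancel between numerator and denominator, up to a bounded factor. The left side of \eqref{periodic} thus has modulus $X^{-An(\mathcal Z)+O(A_0)}$. Taking $A$ large, we find $n(\mathcal Z)=0$.

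The numbers $n(\mathcal Z)$ add up to zero. So the claim can fail only if $\{\zeta_{v,1}\}$ and $\{\zeta'_{v,1}\}$ are two different classes. In that case the remaining numbers are matched, and $\prod_{j\ge2}\zeta'_{v,j}/\zeta_{v,j}\approx1$. But the central characters are equal, so $\prod_{j\ge1}\zeta'_{v,j}/\zeta_{v,j}=1$. Hence $\zeta'_{v,1}/\zeta_{v,1}\approx1$, a contradiction. The claim follows, and gives a permutation $\tau_v$ with
\begin{equation}\label{signs}
\zeta'_{v,\tau_v(j)}/\zeta_{v,j}\approx1\qquad(1\le j\le m).
\end{equation}

Now fix $A>0$, and let $s=\frac12+it$ with $|t|\le X$. Outside a set of $t$ of measure $O(X^{-A})$, every $s+a_{\iota,j}-a_{\iota,j'}$ is at distance at least $X^{-A}$ from $\mathbb Z$. For such $s$, insert \eqref{real} and \eqref{complex} into \eqref{mult}. Use \eqref{exps} for the gamma functions and exponentials, and \eqref{signs} for the factors $1-\zeta(\xi)e^{i\pi s}$. This gives $G_{jk}(s)/G_{11}(s)\approx1$ uniformly. For the remaining $t$ we use $|G_{jk}(\frac12+it)|=1$. The integral in \eqref{Gclose} is therefore $O_A(X^{-A})$, and we have proved the following.

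\medskip
\noindent{\bf Lemma.} {\it In the setting of \S3, suppose that \eqref{close} holds. Then, along a subsequence, for $j,k\in\{1,2\}$ and every $A>0$,}
$$
\int_\R|G_{jk}(\tfrac12+it)-G_{11}(\tfrac12+it)|\,e^{-|t|}\,dt\ll_AX^{-A}.
$$

\end{document}
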